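# Closure Properties of Quantitative Languages via Lasso Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted automaton assigns a real number to each word. Chatterjee, Doyen and Henzinger determined which standard classes of weighted automata are closed under maximum, minimum, complement and sum. We give a short proof of their classification.

We first prove the negative results by testing automata on ultimately periodic words. The main new step is a rigidity lemma for limit-average automata, which settles complement and sum together. The same tests show that cut-point languages need not be ω-regular.

We then obtain the positive results for the binary operations from a single product construction, together with nondeterministic choice. Our state bounds match or improve the original ones, except for one original bound, which we show cannot hold.

## 1 Introduction

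A finite automaton answers a yes-or-no question about a word. If its transitions carry numbers, it can measure the word instead, for instance by its peak, total, average or discounted cost. The resulting functions are the *quantitative languages* of [CDH08]. Union, intersection and negation then become $\max$, $\min$ and $L\mapsto 1-L$, and addition is a fourth natural operation.

The main result of Chatterjee, Doyen and Henzinger [CDH09, CDH10] decides, for each class of automata and each of these operations, whether the class is closed under the operation. This is Theorem 5 and Table 1 below. The proof in [CDH09] is spread over some twenty theorems. Three of its limit-average arguments build an infinite word inductively against a hypothetical automaton, while tracking error terms. For $\mathsf{LimSup}$ and $\mathsf{LimInf}$ it gives separate constructions for the various operations.

In the first part of this paper, we prove the negative results with test words that need no such construction. We show that a prefix-independent limit-average language that agrees with a one-state automaton on ultimately periodic words agrees with it everywhere. Non-closure under complement and sum follows by evaluating one fixed word. The negative results for $\max$ reduce to those for $\min$. We also recover the non-regularity of cut-point languages [CDH09, Theorem 1] in a few lines, without the Borel hierarchy.

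In the second part, we treat $\max$, $\min$ and $+$ together, using only that they are monotone. One three-step update rule covers $\mathsf{LimSup}$ and $\mathsf{LimInf}$, and neither class needs to be determinized.

Besides König's lemma, we use only Büchi's classical results on ω-regular languages, with Safra's bound for complementation. They enter in the cut-point theorem and in a single entry of the table. That entry contains Büchi complementation as a special case, and [CDH09] invokes it too. We do not revisit the results of [CDH09] on isolated cut-points and boolean weights, whose proofs are already short.

*Related work.* Comparisons with particular proofs and bounds refer to the preprint [CDH09]. The journal version [CDH10] has the same table, and we know of no later proof of the whole table. We keep several ingredients of [CDH09]:

- the one-state counterexamples and the boolean examples;
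- the cycle argument of Theorem 1;
- the use of an optimal lasso and a polynomial equation in Theorem 3;
- the elementary product and complement constructions, including the reduction to Büchi complementation.

The closest result to our rigidity lemma is the test of [BHMS25, Theorem 7.8] for whether a limit-average automaton is constant, which goes through limitedness of distance automata. Boker and Henzinger [BH14] show that discounted-sum automata are closed under all four operations when the inverse of the discount factor is an integer. They refute closure in general by a pumping argument, and they use De Morgan's laws as we do.

Greedy expansions go back to Rényi [Rén57]. Their periodicity is studied for discounted sums in [BHO15], and the absence of ultimately periodic words is used to prove non-regularity in [BGR+26]. Non-regular cut-point languages for further discount factors appear in [BCV18]. Lattice automata [KL07] are analogous to $\mathsf{LimSup}$-automata, and our registers are in the spirit of latest appearance records [GH82].

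## 2 Quantitative Languages

A *quantitative language* over a finite alphabet $\Sigma$ is a real-valued function on $\Sigma^+$ or on $\Sigma^\omega$.

**Weighted automata.** An automaton $A=\langle Q,q_I,\Sigma,\delta,\gamma\rangle$ has a finite set $Q$ of states, an initial state $q_I$, transitions $\delta\subseteq Q\times\Sigma\times Q$, and weights $\gamma:\delta\to\mathbb Q$. Each state has at least one outgoing transition for each letter, and exactly one if $A$ is *deterministic*. We assume that all states are reachable.

A *path* may start in any state, and a *run* is a path that starts in $q_I$. The *weight* of a finite path is the sum of the weights of its transitions.

A *value function* $\mathsf{Val}$ turns the weights $v_0v_1\dots$ along a run into a number. For finite words we use $\mathsf{Max}$, $\mathsf{Last}$ and $\mathsf{Sum}$. For infinite words we use $\mathsf{Sup}$, $\mathsf{LimSup}$, $\mathsf{LimInf}$, and

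$$\mathsf{LimAvg}(v)=\liminf_{n\to\infty}\frac1n\sum_{i<n}v_i,\qquad \mathsf{Disc}_\lambda(v)=\sum_{i\ge0}\lambda^iv_i\quad(0<\lambda<1).$$

The language $L_A$ maps $w$ to the supremum of the values of the runs over $w$. If a construction yields two transitions with the same source, letter and target, we keep the heavier one. This does not affect the language.

**Notations.** A *lasso* is a word $uv^\omega$ with $v$ nonempty. A language $L$ is *prefix-independent* if $L(uw)=L(w)$ for all finite $u$ and infinite $w$.

Over $\{a,b\}$, let $L_a$ be the language of the one-state automaton with weight $1$ on $a$ and $0$ on $b$. Define $L_b$ symmetrically. The value function will be clear from the context. Every counterexample to closure is built from these two languages.

**Composition.** Operations on languages are pointwise, and $1-L$ is the *complement* of $L$. We use De Morgan's law in the form

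$$\min(L_a,L_b)=1-\max(1-L_a,\,1-L_b).\tag{1}$$

## 3 Expressiveness Results from Lasso Words

### 3.1 Sum and limit average

**Lemma 1.** *Let $\Gamma\subseteq\Sigma$. If no cycle of $A$ with label in $\Gamma^+$ has positive weight, then there is a constant $C\geq 0$ such that every path with label in $\Gamma^*$ has weight at most $C$.*

**Proof.** Delete cycles from the path until fewer than $|Q|$ transitions remain. No deletion lowers the weight, so $C=|Q|\cdot\max|\gamma|$ works. ∎

**Theorem 1.** *No $\mathsf{Sum}$-automaton defines $\min(L_a,L_b)$. No $\mathsf{LimAvg}$-automaton agrees with $\min(L_a,L_b)$ on all lassos.*

**Proof.** Suppose that $A$ is such an automaton. Consider a cycle that reads only one letter $\sigma$ and is reached by a word $u$. If its weight were positive, then $L_A$ would be unbounded on $u\sigma^*$ (for $\mathsf{Sum}$) or positive on $u\sigma^\omega$ (for $\mathsf{LimAvg}$). But the minimum is at most $|u|$ in the first case and $0$ in the second.

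So Lemma 1 applies to $\{a\}$ and to $\{b\}$, and every path labelled $a^Nb^N$ has weight at most $2C$. Take $N>2C$. Then $L_A(a^Nb^N)<N$ in the first case, and $L_A((a^Nb^N)^\omega)\le C/N<\frac12$ in the second. The required values are $N$ and $\frac12$. ∎

The next lemma is the central step.

**Lemma 2 (Rigidity).** *Let $A$ and $E$ be $\mathsf{LimAvg}$-automata that agree on all lassos. If $E$ has one state and $L_A$ is prefix-independent, then $L_A=L_E$.*

**Proof.** Define the *surplus* of a finite path of $A$ as its weight minus the weight that $E$ gives to its label. A cycle of positive surplus, labelled $v$ and reached by $u$, would give $L_A(uv^\omega)>L_E(uv^\omega)$. By Lemma 1, applied with surpluses as weights, every finite path has surplus at most some constant $C$. Hence $L_A\le L_E$.

For the converse, fix an infinite word $w$ and let $x$ be a nonempty prefix of $w$. Some path labelled $x$ has surplus at least $-1$, since otherwise $L_A(x^\omega)\le L_E(x^\omega)-1/|x|$. Every prefix of this path has surplus at least $-1-C$, because the rest of the path contributes at most $C$.

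As $x$ can be arbitrarily long, König's lemma gives an infinite path labelled $w$ whose prefixes all have surplus at least $-1-C$. Let $u$ be a word leading to its first state. Then $L_A(w)=L_A(uw)\ge L_E(w)$. ∎

For $\mathsf{LimAvg}$, the letter frequencies of a lasso converge, so $L_a+L_b=1$ on lassos. On the other hand, the word

$$z=a^{1!}\,b^{2!}\,a^{3!}\,b^{4!}\cdots$$

has $L_a(z)=L_b(z)=0$, because the $j$-th block is at least $j/2$ times as long as everything before it.

**Theorem 2.** *No $\mathsf{LimAvg}$-automaton defines $1-L_a$ or $L_a+L_b$.*

**Proof.** Both languages are prefix-independent. On lassos they agree with the one-state languages $L_b$ and $1$, respectively. On $z$ they do not. Apply Lemma 2. ∎

These proofs also work if $\mathsf{LimAvg}$ is defined with $\limsup$. The only change is that then $L_a(z)=L_b(z)=1$.

### 3.2 Discounted sum

Fix $\lambda\in(\frac12,1)$ such that $1/\lambda$ is not an algebraic integer. Every rational and every transcendental number in this interval qualifies. Call an infinite word *balanced* if $L_a$ and $L_b$ agree on it. Writing $\varepsilon_i=1$ for the letter $a$ and $\varepsilon_i=-1$ for $b$, this means $\sum_i\varepsilon_i\lambda^i=0$.

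Since $L_a+L_b$ is the constant $\frac1{1-\lambda}$, we have $\min(L_a,L_b)\le\frac1{2(1-\lambda)}$, with equality exactly on balanced words.

**Lemma 3.** *Some word is balanced, but no lasso is.*

**Proof.** Let $s_n=\sum_{i<n}\varepsilon_i\lambda^i$, choosing $\varepsilon_n=-1$ if $s_n\ge0$ and $\varepsilon_n=1$ otherwise. If $|s_n|\le2\lambda^n$, then $|s_{n+1}|=\bigl||s_n|-\lambda^n\bigr|\le\lambda^n\le2\lambda^{n+1}$. As $s_0=0$, it follows that $s_n\to0$.

For a lasso with period $p$, the series $(1-t^p)\sum_i\varepsilon_it^i$ is an integer polynomial in $t$ with constant term $\pm1$. If it vanished at $\lambda$, then $1/\lambda$ would be an algebraic integer. ∎

**Theorem 3.** *No $\mathsf{Disc}$-automaton, whatever its discount factor, defines $\min(L_a,L_b)$.*

**Proof.** By Lemma 3, this language does not attain its maximum on a lasso. But the language of every $\mathsf{Disc}_\mu$-automaton does, by the following standard argument [Sha53].

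Let $h(q)$ be the supremum of the values of the infinite paths from $q$. Then $h(q)$ is the maximum of $\gamma(q,\sigma,q')+\mu h(q')$ over the transitions leaving $q$. Fix one maximizing transition in each state. Following these transitions from $q_I$ gives a run over a lasso, and unrolling the equation shows that its value is $h(q_I)$. ∎

### 3.3 Cut-point languages

For a threshold $\eta$, let $L^{\ge\eta}=\{w\mid L(w)\ge\eta\}$. Recall that ω-regular languages are closed under boolean operations, and that each nonempty one contains a lasso [Büc62].

**Theorem 4.** *The language $L_a^{\ge\eta}$ is not ω-regular for $\mathsf{LimAvg}$ with $\eta=\frac12$, nor for $\mathsf{Disc}_\lambda$ with $\lambda$ as above and $\eta=\frac1{2(1-\lambda)}$.*

**Proof.** If it were, then $L_b^{\ge\eta}$ would be ω-regular too, by exchanging the letters. For $\mathsf{LimAvg}$, the complement of the union of these two sets contains $z$ but no lasso. For $\mathsf{Disc}_\lambda$, their intersection is the set of balanced words, which is nonempty and contains no lasso. ∎

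## 4 The Closure Properties of Weighted Automata

Let the operands $A_1,A_2$ have $n_i$ states, $m_i$ transitions, and sets of weights $V_i$ of size $k_i\le m_i$. We drop the index for complement, and we write $P=n_1n_2$ and $K=2^{k_1+k_2}$.

**Theorem 5 (Main theorem).** *In Table 1, a cross means that the class is not closed under the operation. Any other entry means that it is effectively closed, and bounds the number of states of the result up to a constant factor.*

*For $\mathsf{Disc}$, the positive entries hold for every discount factor shared by the operands. The negative entries hold for every $\lambda$ as in Section 3.2, even if the result may use another factor.*

| Class | max | min | complement | sum |
|---|---|---|---|---|
| Det. $\mathsf{Last}$ | $P$ | $P$ | $n$ | $P$ |
| Nondet. $\mathsf{Last}$ | $n_1+n_2$ | $P$ | $2^n$ | $P$ |
| Det. $\mathsf{Sum}$ | × | × | $n$ | $P$ |
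| Nondet. $\mathsf{Sum}$ | $n_1+n_2$ | × | × | $P$ |
| Det. $\mathsf{Max}$, $\mathsf{Sup}$ | $P$ | $Pk_1k_2$ | × | $Pk_1k_2$ |
| Nondet. $\mathsf{Max}$, $\mathsf{Sup}$ | $n_1+n_2$ | $Pk_1k_2$ | × | $Pk_1k_2$ |
| Det. $\mathsf{LimInf}$ | $PK$ | $P$ | × | $PK$ |
| Nondet. $\mathsf{LimInf}$ | $n_1+n_2$ | $P$ | × | $PK$ |
| Det. $\mathsf{LimSup}$ | $P$ | $PK$ | × | $PK$ |
| Nondet. $\mathsf{LimSup}$ | $n_1+n_2$ | $Pk_2$ | $k\,2^{O(n\log n)}$ | $Pk_2$ |
| Det. $\mathsf{LimAvg}$ | × | × | × | × |
| Nondet. $\mathsf{LimAvg}$ | $n_1+n_2$ | × | × | × |
| Det. $\mathsf{Disc}$ | × | × | $n$ | $P$ |
| Nondet. $\mathsf{Disc}$ | $n_1+n_2$ | × | × | $P$ |

**Table 1.** Closure properties and their costs.

The table printed in [CDH09] marks deterministic $\mathsf{Sum}$-automata as closed under $\min$. We follow the corresponding theorem there, which says that they are not. The cost of Büchi complementation is written $2^{n\log n}$ there and $2^{O(n\log n)}$ here. With this reading, all our bounds are at least as good as theirs, except the one discussed in Remark 1.

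We first give the product construction and then go through the columns.

### 4.1 Monotone operations

Let $f\in\{\max,\min,+\}$. A *combiner* for $f$ is a $\mathsf{Val}$-automaton over the alphabet $V_1\times V_2$ whose value on every word $(x_0,y_0)(x_1,y_1)\dots$ is

$$f\bigl(\mathsf{Val}(x_0x_1\dots),\ \mathsf{Val}(y_0y_1\dots)\bigr).$$

We call its weights *outputs*.

**Lemma 4.** *A combiner with $t$ states yields an automaton with $Pt$ states for $f(L_{A_1},L_{A_2})$. This automaton is deterministic if $A_1$, $A_2$ and the combiner are.*

**Proof.** Run $A_1$ and $A_2$ in parallel, feed their weights to the combiner, and use its outputs as weights. The value of $w$ is the supremum of $f(\alpha_1,\alpha_2)$, where $\alpha_i$ ranges over the values of the runs of $A_i$ over $w$. Since $f$ is monotone and continuous, this is $f(L_{A_1}(w),L_{A_2}(w))$. ∎

**Lemma 5.** *The following combiners exist, and the first three are deterministic.*

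- *(a) One state: for $\mathsf{Last}$ and every $f$; for $\mathsf{Sum}$ and $\mathsf{Disc}$ with $+$; for $\mathsf{Max}$, $\mathsf{Sup}$ and $\mathsf{LimSup}$ with $\max$; for $\mathsf{LimInf}$ with $\min$.*
- *(b) $k_1k_2$ states: for $\mathsf{Max}$ and $\mathsf{Sup}$, and every $f$.*
- *(c) At most $K$ states: for $\mathsf{LimSup}$ and $\mathsf{LimInf}$, and every $f$.*
- *(d) $k_2$ states: for $\mathsf{LimSup}$ and every $f$.*

**Proof.** (a) On reading $(x,y)$, output $f(x,y)$.

(b) Store the largest $x$ and the largest $y$ read so far, and output $f$ of this pair.

(c) Consider $\mathsf{LimSup}$. For each $s\in V_1$, keep a register $r_s\in V_2$, initially $\min V_2$. On reading $(x,y)$:

1. replace every $r_s$ by $\max(r_s,y)$;
2. output $f(x,r_x)$;
3. reset to $\min V_2$ every $r_s$ with $s\le x$.

Let $X$ and $Y$ be the limits superior of the two input sequences. Each occurs infinitely often in its sequence and is eventually never exceeded. Every $r_s$ with $s\le X$ is reset infinitely often, so it is eventually at most $Y$. Hence the outputs are eventually at most $f(X,Y)$.

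From some point on, $r_X$ is reset only at steps with $x=X$, and these steps output $f(X,r_X)$. Each late occurrence of $Y$ therefore stays in $r_X$ until it is used in the output $f(X,Y)$. So this output occurs infinitely often.

The three steps keep the map $s\mapsto r_s$ nondecreasing. There are $\binom{k_1+k_2-1}{k_1}\le K$ such maps.

For $\mathsf{LimInf}$, use the $\mathsf{LimSup}$ combiner for $(x,y)\mapsto-f(-x,-y)$ on the negated inputs, and negate its outputs.

(d) Keep a single register $r$, updated as in step 1. At each step, either output $f(x,r)$ and reset $r$, or output the least possible value $f(\min V_1,\min V_2)$ and keep $r$. A run with finitely many resets has the least possible value. As in (c), a run with infinitely many resets has value at most $f(X,Y)$, and the run that resets exactly when $x=X$ attains this value. ∎

### 4.2 Closure under max

For nondeterministic automata, take the disjoint union and add a new initial state that copies the outgoing transitions of both old initial states. The positive deterministic entries follow from Lemmas 4 and 5.

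Deterministic $\mathsf{Sum}$- and $\mathsf{Disc}$-automata are closed under complement: negate all weights, and add $1$ to the transitions leaving a fresh copy of the initial state. If they were closed under $\max$ as well, they would define $\min(L_a,L_b)$ by (1). This contradicts Theorems 1 and 3.

Suppose that a deterministic $\mathsf{LimAvg}$-automaton defines $\max(L_a,L_b)$, and replace each weight $v$ by $1-v$. The run over a lasso is ultimately periodic, so its averages converge. On lassos, the new automaton therefore has value $1-\max(L_a,L_b)=\min(L_a,L_b)$. This contradicts Theorem 1.

*Remark 1.* For deterministic $\mathsf{LimInf}$-automata, [CDH09] states the cost $O((m_1+m_2)2^{n_1+n_2})$. This cannot hold, as an induction familiar from Muller conditions [DJW97] shows. Theorem 5 does not depend on this remark.

Let $\Sigma_j=\{a_i,b_i\mid 1\le i\le j\}$. Over $\Sigma_k$, let the one-state automaton $A_1$ give weight $-i$ to $a_i$ and $0$ to $b_i$, and let $A_2$ do the opposite. Let $B$ be a deterministic $\mathsf{LimInf}$-automaton for their maximum. We claim that a nonempty set $S$ of states of $B$ that is closed under the letters of $\Sigma_j$ has at least $2^j$ elements.

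This is clear for $j=0$. For $j\ge1$, choose within $S$ a bottom strongly connected component for the letters $\Sigma_j\setminus\{b_j\}$, and one for the letters $\Sigma_j\setminus\{a_j\}$. A word that eventually stays in one of these two alphabets has value above $-j$. Hence all transitions of the two components have weight above $-j$.

If the components met, some cycle of these transitions would read both $a_j$ and $b_j$. Repeating it would give a value above $-j$ to a word of value $-j$. So the components are disjoint. Both are closed under $\Sigma_{j-1}$, and the claim follows. Thus $B$ has at least $2^k$ states, whereas $n_1=n_2=1$ and $m_1=m_2=2k$.

### 4.3 Closure under min and sum

All positive entries of these two columns follow from Lemmas 4 and 5. The negative entries for $\min$ are Theorems 1 and 3, and those for sum are Theorem 2. Each of these theorems has deterministic operands and excludes even a nondeterministic result.

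*Remark 2.* For sum, these proofs also repair two steps of [CDH09]. The $\mathsf{LimInf}$ construction there outputs the sum of the two current weights, which has value $1$ instead of $0$ on the sequences $(01)^\omega$ and $(10)^\omega$. The $\mathsf{LimAvg}$ argument there assumes that every reachable state starts a path of value $1$ over $a^\omega$. This need not hold in a nondeterministic automaton, which may have a reachable sink with low weights.

### 4.4 Closure under complement

We begin with the positive entries. Deterministic $\mathsf{Sum}$- and $\mathsf{Disc}$-automata were treated in Section 4.2. In a deterministic $\mathsf{Last}$-automaton, replace each weight $v$ by $1-v$. For a nondeterministic one, first apply the subset construction, giving the $\sigma$-transition from a set $S$ the largest weight of a $\sigma$-transition leaving a state of $S$.

For nondeterministic $\mathsf{LimSup}$-automata, we use that the language of a Büchi automaton with $n$ states has a complement accepted by a Büchi automaton with $2^{O(n\log n)}$ states [Büc62, Saf88]. The language $L_A$ takes its values in the set $V$ of weights of $A$.

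For $v\in V$, we have $L_A(w)>v$ exactly when some run over $w$ takes infinitely many transitions heavier than $v$. A Büchi automaton with $2n$ states checks this. Complement it, and make the result total by adding a rejecting sink. Give weight $1-v$ to the transitions entering accepting states, and $1-\max V$ to all others. The resulting automaton has value $1-v$ if $L_A(w)\le v$, and $1-\max V$ otherwise. The maximum of these $k$ automata defines $1-L_A$.

We now turn to the negative entries. For $\mathsf{LimAvg}$ they are Theorem 2. Nondeterministic $\mathsf{Sum}$- and $\mathsf{Disc}$-automata define $\max(1-L_a,1-L_b)$. By (1) and Theorems 1 and 3, they do not define its complement.

For $\mathsf{Max}$ and $\mathsf{Sup}$, an automaton for $1-L_b$ has a run that meets weight $1$ while reading some $a^j$. Continuing this run with $b$'s gives value at least $1$ to a word of value $0$.

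Finally, let $I$ be the characteristic function of the words with infinitely many $b$'s. Suppose that a $\mathsf{LimInf}$-automaton with $n$ states defines $I$, and take a run of value $1$ over $(a^nb)^\omega$. In a late block $a^n$, this run contains a cycle whose weights are all at least $1$. Then some word $ua^\omega$ has value at least $1$, a contradiction.

For $\mathsf{LimInf}$ we have $I=1-L_a$, so neither $\mathsf{LimInf}$ class is closed under complement. For $\mathsf{LimSup}$ we have $I=L_b$. Replacing each weight $v$ by $1-v$ would turn a deterministic $\mathsf{LimSup}$-automaton for $1-I$ into a $\mathsf{LimInf}$-automaton for $I$, so there is none. This completes the proof of Theorem 5. ∎

## References

[BCV18] S. Bansal, S. Chaudhuri, and M. Y. Vardi. Comparator automata in quantitative verification. arXiv:1812.06569, 2018.

[BGR+26] N. Bertrand, P. Ghorpade, S. Rajasekaran, S. Rubin, and M. Y. Vardi. The stochastic target discounted-sum problem. arXiv:2609.03670, 2026.

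[BH14] U. Boker and T. A. Henzinger. Exact and approximate determinization of discounted-sum automata. *Logical Methods in Computer Science*, 10(1:10), 2014.

[BHMS25] U. Boker, T. A. Henzinger, N. Mazzocchi, and N. E. Saraç. Safety and liveness of quantitative properties and automata. *Logical Methods in Computer Science*, 21(2:2), 2025.

[BHO15] U. Boker, T. A. Henzinger, and J. Otop. The target discounted-sum problem. In *LICS*, 2015.

[Büc62] J. R. Büchi. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*, pages 1–11. Stanford University Press, 1962.

[CDH08] K. Chatterjee, L. Doyen, and T. A. Henzinger. Quantitative languages. In *CSL*, LNCS 5213, pages 385–400, 2008.

[CDH09] K. Chatterjee, L. Doyen, and T. A. Henzinger. Expressiveness and closure properties for quantitative languages. arXiv:0905.2195, 2009.

[CDH10] K. Chatterjee, L. Doyen, and T. A. Henzinger. Expressiveness and closure properties for quantitative languages. *Logical Methods in Computer Science*, 6(3:10), 2010.

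[DJW97] S. Dziembowski, M. Jurdziński, and I. Walukiewicz. How much memory is needed to win infinite games? In *LICS*, 1997.

[GH82] Y. Gurevich and L. Harrington. Trees, automata, and games. In *STOC*, 1982.

[KL07] O. Kupferman and Y. Lustig. Lattice automata. In *VMCAI*, LNCS 4349, pages 199–213, 2007.

[Rén57] A. Rényi. Representations for real numbers and their ergodic properties. *Acta Math. Acad. Sci. Hungar.*, 8:477–493, 1957.

[Saf88] S. Safra. On the complexity of ω-automata. In *FOCS*, pages 319–327, 1988.

[Sha53] L. S. Shapley. Stochastic games. *Proc. Natl. Acad. Sci. USA*, 39:1095–1100, 1953.
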